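\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title[Tropical cacti and integral curves in abelian surfaces]{Tropical cacti and the enumeration of integral curves in linear systems on abelian surfaces}
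\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a correspondence theorem for genus $g$ curves in a fixed linear system that holds for every class, every tropical abelian surface and every Mumford family. Besides the simple curves of Blomme's theorem, it involves tropical curves with separating quadrivalent vertices, which also lift to integral curves. Without them, the tropical count in a divisible class can depend on the constraints. We prove the invariance of the completed refined counts and compute them. We then obtain a closed formula for the number of integral genus $g$ curves through $g-2$ general points in any ample linear system on any complex abelian surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Enumerative geometry of abelian surfaces}

\subsubsection{Two counts.} Let $L$ be an ample line bundle of class $\beta$ on a complex abelian surface $A$, and put $d=d(\beta)=\beta^2/2$. For $g\geqslant2$, let $N^{\mathrm{int}}_g(A,L)$ be the number of integral curves of geometric genus $g$ in $|L|$ through $g-2$ general points. Counting stable maps instead gives the reduced Gromov--Witten invariant $\cN^{FLS}_{g,\beta}$.

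\subsubsection{Previous computations.} The second number is known. One has $\cN^{FLS}_{g,\beta}=\frac{d}{g(g-1)}\,\mathsf n(g,\beta)$, where
\begin{equation}\label{eq:mcf}
\mathsf n(g,\beta)=g\sum_{k|\beta}k^{4g-3}\operatorname{Coeff}_{y^{d(\beta)/k^2}}\Big(\sum_{a\geqslant1}a\sigma_1(a)y^a\Big)^{g-1}.
\end{equation}
This is due to J.~Bryan and N.~Leung \cite{BL} for primitive classes, and to \cite{BOPY} in genus $2$. The general case is an instance of G.~Oberdieck's multiple cover formula \cite{Ob}. T.~Blomme derived it from tropical correspondence \cite{B3,B4}, and T.~Blomme and F.~Carocci proved it within Gromov--Witten theory \cite{BC}; see also \cite{OP}.

On a surface of Picard rank one, the two numbers agree when $\beta$ is primitive, or when the number of nodes is small \cite{KP}. They differ in general. For $L=2\Theta$ on a general Jacobian and $g=4$, they are $16$ and $24$. We know of no earlier general formula for $N^{\mathrm{int}}_g(A,L)$.

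\subsection{Tropical geometry and correspondence theorems}

\subsubsection{Simple curves.} Following the toric correspondence theorems \cite{Mi,NS}, T.~Nishinou \cite{Ni} studied the lifts of \emph{simple} tropical curves, meaning trivalent and immersed ones, to a degenerating family $A_t$ of abelian surfaces. The main theorem of \cite{B2} treats the fixed linear system. A simple solution $\Gamma$ has $\delta_\Gamma\Lambda_\Gamma\prod_Vm_V$ lifts, where $\delta_\Gamma$ is the gcd of the weights, $m_V$ is the vertex multiplicity, and $\Lambda_\Gamma$ is the index of the homology of the complement of the marked points in that of the tropical torus $\TT A$. It is then asserted, for generic $\TT A$, that the sum over simple solutions is the complex count, and that this sum and its refinement do not depend on the constraints.

\subsubsection{The missing curves.} If the class is a sum of effective classes, one can glue a curve of genus $g_1$ to a curve of genus $g_2$ at one of their intersection points. The result is not simple, but it moves in dimension $g_1+g_2$, so it can satisfy generic constraints. For a divisible class this happens on every torus. We call the curves obtained by iterating this operation \emph{cacti}, and their quadrivalent vertices \emph{crossings}. A crossing $x$ of slopes $\pm u,\pm u'$ has multiplicity $m_x=|\det(u,u')|$.

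Cacti cannot be discarded as limits of reducible curves. For instance, all the curves $z+z^{-1}+w+w^{-1}=c$ in $(\CC^*)^2$ have the same four ends, with $m_x=2$. The curve $c=0$ is a union of two cylinders, but the curves $c=\pm4$ are integral and rational.

In Example \ref{ex:24}, which has type $(2,4)$ and genus $4$, there are $23808$ stable maps and $22656$ integral curves. The count of simple curves is at most $22144$, and it varies with the constraints. So the multiplicity formula of \cite{B2} is correct, while the global statements, as they appear in the arXiv version, need a correction for divisible classes.

\subsubsection{Correspondence for cacti.} Our first result needs no hypothesis on the class, the torus or the Mumford family. Here is its form when each of the glued curves has gcd $1$.

\begin{theom}[\ref{thm:corr}]
Every complex solution tropicalizes to a cactus. The number of integral solutions tropicalizing to $\Gamma$ is
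$$\Lambda_\Gamma\prod_Vm_V\prod_x(m_x^2-\iota_xm_x),$$
where $\iota_x=1$ if the classes of the two sides of $x$ are algebraic on the family $A_t$, and $\iota_x=0$ otherwise.
\end{theom}

\subsection{Refined invariants}

Following F.~Block and L.~G\"ottsche \cite{BG}, put $[m]=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}}$.

\begin{theom}[\ref{thm:inv} and \ref{thm:values}]
The count of cacti of given gcd with multiplicity $\Lambda_\Gamma\prod_V[m_V]\prod_x[m_x]^2$ depends neither on the generic constraints nor on $\TT A$, generic or not. The count of integral curves also has a refinement that is independent of the generic constraints. Both are given by closed formulas.
\end{theom}

The first count satisfies the tropical multiple cover formulas announced in \cite{B3}. These formulas therefore hold once cacti are included. Our computation of it follows the pearl diagram method of that paper.

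\subsection{Integral curves in an arbitrary abelian surface}

For classes $\beta_1,\dots,\beta_r$, let $\tau(\beta_1,\dots,\beta_r)=\sum_T\prod_{ij\in T}\beta_i\cdot\beta_j$, where $T$ runs over the trees with vertex set $\{1,\dots,r\}$. For a function $F$ of a genus and a class, set
\begin{equation}\label{eq:T}
\mathsf TF(g,\beta)=\sum_{r\geqslant1}\frac{(-1)^{r-1}}{r!}\sum_{\substack{g_1+\dots+g_r=g\\ \beta_1+\dots+\beta_r=\beta}}\binom{g}{g_1,\dots,g_r}\,\tau(\beta_1,\dots,\beta_r)\prod_{i=1}^rF(g_i,\beta_i).
\end{equation}
Here $g_i\geqslant1$ and the $\beta_i$ are nonzero effective classes, so the sum is finite. Sums over trees of this shape are familiar from wall-crossing formulas \cite{JS}.

\begin{theom}[\ref{thm:all}]
For every complex abelian surface $A$, every ample $L$ and every $g\geqslant2$,
$$N^{\mathrm{int}}_g(A,L)=\frac{d}{g(g-1)}\,\mathsf T\mathsf n(g,\beta).$$
\end{theom}

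Corollary \ref{cor:range} gives the exact range in which \eqref{eq:mcf} counts integral curves in Picard rank one.

\subsection{Plan of the paper}

Section 2 fixes notation and states the results that we quote. Section 3 describes the tropical solutions and states the theorems, which are proved in Section 4. Section 5 contains examples.

\section{Curves and linear systems}

Let $N$ and $\Lambda$ be oriented lattices of rank $2$, and let $M=N^*$. We write $u\wedge v$ for the determinant on $N$. The symbol $u\wedge-$ also denotes the corresponding character of $N_{\CC^*}$. A tropical torus is $\TT A=N_\RR/S\Lambda$, where $S:\Lambda\to N_\RR$ has positive determinant.

\subsection{Tropical curves}

\subsubsection{Classes.} For $C=\sum u_i\otimes\lambda_i\in N\otimes\Lambda$, put $Q_C=\sum u_i\otimes S\lambda_i$ and $d(C)=\det C$. Let $\NS(\TT A)$ be the group of classes for which $Q_C$ is symmetric, that is, $\sum u_i\wedge S\lambda_i=0$. Such a class is \emph{effective} if $Q_C$ is positive semi-definite, and \emph{ample} if $Q_C$ is positive definite. The intersection form is defined by $C\cdot C=2d(C)$.

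\subsubsection{Parametrized curves.} A \emph{tropical curve} is a map $h:\Gamma\to\TT A$ from a finite metric graph that is affine with nonzero slope $u_e\in N$ on each oriented edge and balanced at each vertex. Edges of slope zero are always contracted. The genus is $b_1(\Gamma)$. The class $C=\sum u_e\otimes e$ satisfies $Q_C=\sum\ell_e\,u_e\otimes u_e$, where $\ell_e$ is the length of $e$. Let $N_\Gamma\subset N$ be the lattice spanned by the slopes, and $\delta_\Gamma$ the largest integer with $N_\Gamma\subset\delta_\Gamma N$. If two curves are transverse, the sum of $|u\wedge u'|$ over their intersections is the intersection number of their classes.

A curve of class $C$ lifts to the corner locus of a convex function on $N_\RR$, which differs from a fixed quadratic form by the sum of a linear and a periodic function. So its slopes are bounded, locally uniformly in $S$, and $Q_C$ bounds its lengths. Hence there are finitely many combinatorial types of given class and bounded genus.

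\subsubsection{Moments.} The \emph{moment} of an oriented edge in $N_\RR$ is $u_e\wedge p$, for any point $p$ of the edge. If the vertices of $\Gamma$ are moved by vectors $\xi_V$ and the slopes are kept, the moments change by $\mu_e=u_e\wedge\xi_V$, where $V$ is either end of $e$. By balancing, $\mu$ is a cycle: $\mu\in H_1(\Gamma,\RR)$.

We quote the invariance of the refined count of rational plane curves with fixed ends.

\begin{theo}[\cite{IM,GS}]\label{thm:planar}
Let $u_1,\dots,u_k\in N\setminus\{0\}$ have sum zero, and let $\mu_1,\dots,\mu_k$ be generic real numbers of sum zero. The sum of $\prod_V[m_V]$ over the trivalent rational curves in $N_\RR$ whose $i$-th end has slope $u_i$ and moment $\mu_i$ does not depend on the $\mu_i$.
\end{theo}

\subsection{Mumford families}

Suppose that $S$ is integral, and let $\alpha_t:\Lambda\to N_{\CC^*}$ be a homomorphism depending holomorphically on $t$ near $0$. The associated \emph{Mumford family} is
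$$A_t=N_{\CC^*}/\{\alpha_t(\lambda)t^{S\lambda}:\lambda\in\Lambda\}.$$
For $C=\sum u_i\otimes\lambda_i\in\NS(\TT A)$, put $\varsigma_t(C)=\prod u_i\wedge\alpha_t(\lambda_i)\in\CC^*$.

The class $C$ lifts to $H_2(A_t,\ZZ)$, uniquely up to $\wedge^2N$. Let $\Omega$ be the holomorphic $2$-form with period $1$ on the generator of $\wedge^2N$. On any lift of $C$ we have $\exp(2i\pi\int\Omega)=\varsigma_t(C)$. The N\'eron--Severi group of the generic fibre is therefore
$$\NS(A_t)=\{C\in\NS(\TT A):\varsigma_t(C)=1\text{ for all }t\}.$$
This subgroup need not be saturated, a fact exploited in \cite{B4}.

Points, line bundles and stable maps in $A_t$ are understood to be meromorphic in some root of $t$. To tropicalize a stable map, take the dual graph of the stable limit of its marked domain, map it to $\TT A$ by valuations, and contract the edges of slope zero.

\subsection{From curves to linear systems}\label{sec:ls}

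We quote the following from \cite[\S2.4]{B2}. Tropical linear systems of class $C$ form a torsor under $\Lambda_\RR^*/M$, a torus of volume $\det S$. Fix a base point off the curve, and paths from it that represent a basis $\lambda_1,\lambda_2$ of $\Lambda$ and are transverse to the curve.
\begin{itemize}[label=$\circ$]
\item The position of a tropical curve in this torsor is given by the two signed sums of the moments of the edges met by the paths. In particular, changing the moments by a cycle $\mu$ changes the linear system by $h_*\mu\in\Lambda_\RR\simeq\Lambda^*_\RR$.
\item The linear system of a complex curve is given in the same way, in a torsor under $\Lambda^*_{\CC^*}/M$, by the two products of the moments of the circles lying over the paths. The moment of a circle is $\exp\frac1{2i\pi}\oint\log z\,\frac{dw}{w}$, where $(z,w)$ is an oriented basis of monomials such that $\log z$ is defined on the circle.
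\end{itemize}

\section{Enumerative problem and counts}

\subsection{Enumerative problem}

Fix $g$ and $C$. We treat two problems together.
\begin{itemize}[label=$\circ$]
\item In the \emph{linear system problem}, $C$ is ample and $g\geqslant2$. The constraints are a configuration $\cP$ of $n=g-2$ points and a linear system $\cL$.
\item In the auxiliary \emph{point problem}, $C$ is nonzero and effective, and $g\geqslant1$. The constraints are $n=g$ points. All terms that refer to $\cL$ are then omitted.
\end{itemize}
Consider the marked tropical curves of class $C$ and genus at most $g$, connected or not. Each combinatorial type satisfies a polyhedron of constraints. Constraints are \emph{generic} if they avoid the polyhedra of positive codimension.

\begin{defi}
A \emph{crossing} is a quadrivalent vertex with outgoing slopes $u,-u,u',-u'$, where $u\wedge u'\neq0$, whose removal separates the first two half-edges from the last two. A \emph{cactus} is a connected tropical curve all of whose vertices are crossings or trivalent vertices with non-parallel slopes. Bivalent vertices are ignored, so a circle is a cactus.
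\end{defi}

For a marked curve, choose an edge $e_i$ containing the $i$-th marked point, and define
$$K_\Gamma:H_1(\Gamma,\ZZ)\longrightarrow\ZZ^n\oplus\Lambda,\qquad c\longmapsto\big((c_{e_i})_i,h_*c\big).$$
The target has rank $g$ in both problems.

\begin{prop}\label{prop:shape}
Let $\Gamma$ be a curve of genus at most $g$ that satisfies generic constraints. Then $\Gamma$ has genus $g$, its connected components are cacti, the marked points are interior to edges, and $K_\Gamma$ is injective.
\end{prop}

\begin{proof}
In a deformation of the marked curve, $K_\Gamma(\mu)$ records the displacement of the $i$-th point transversally to $e_i$, and the change of the linear system. By genericity these can be arbitrary. So $b_1(\Gamma)=g$, the map $K_\Gamma$ is injective, and every real cycle is the $\mu$ of a deformation.

Let $V$ be a vertex. Group its half-edges according to the components of $\Gamma\setminus V$, and let $n_j$ be the sizes of the groups. The slopes of each group add up to zero, so $n_j\geqslant2$. The restrictions of cycles to the half-edges at $V$ form a space of dimension $\sum(n_j-1)$. Each of them is of the form $(u_e\wedge\xi_V)_e$. Hence $\sum(n_j-1)$ is at most the rank of the slopes at $V$. In rank $1$, the vertex is bivalent. In rank $2$, there is one group of size $3$, or there are two groups of size $2$.

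If a marked point were at a vertex, both of its coordinates would be determined by $\mu$. This would give $g+1$ independent linear forms on $H_1(\Gamma,\RR)$, which is impossible.
\end{proof}

\begin{rem}\label{rem:glue}
Two components of a disconnected solution meet transversally, away from vertices and marked points, and no three components meet at a point. To see this, glue them and apply the proposition.

An automorphism of a solution acts trivially on $H_1(\Gamma)$, since $K_\Gamma$ is injective. As $\Gamma$ has no bridge, it can only rotate the components that are unmarked circles. In particular, a connected solution has no automorphism.
\end{rem}

\subsection{Multiplicities}

Put $\Lambda_\Gamma=|\det K_\Gamma|$. It equals $1$ in the point problem. In the linear system problem it is the index of $H_1(\Gamma\setminus\cP,\ZZ)$ in $\Lambda$, as in \cite{B2}. With $V$ running over the trivalent vertices and $x$ over the set $X$ of crossings, put
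$$m^q_\Gamma=\prod_V[m_V]\prod_{x\in X}[m_x]^2 .$$

For $Y\subset X$, let $\Gamma_Y$ be obtained by separating the two branches at each crossing in $Y$. Its connected components are the \emph{pieces} $P$, with classes $C_P$ and gcds $\delta_P$. For any function $\eps$ of a class and a positive integer, put
$$m^q_\Gamma(\eps)=\prod_V[m_V]\sum_{Y\subset X}\ \prod_{x\in Y}(-m_x)\prod_{x\notin Y}[m_x]^2\prod_{P\subset\Gamma_Y}\eps(C_P,\delta_P).$$
Summing over the connected solutions of the linear system problem, we define
$$BG^{FLS}_{g,C,k}=\sum_{\delta_\Gamma=k}\Lambda_\Gamma m^q_\Gamma,\qquad BG^{FLS}_{g,C}(\eps)=\sum_\Gamma\Lambda_\Gamma m^q_\Gamma(\eps).$$
The same sums for the point problem are written without the superscript.

\subsection{Correspondence theorem}

For a Mumford family $A_t$, set $\eps_A(C',k)=k$ if $C'/k\in\NS(A_t)$, and $\eps_A(C',k)=0$ otherwise.

\begin{theo}\label{thm:corr}
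Let $A_t$ be any Mumford family and let $C\in\NS(A_t)$. For either problem, take constraints in $A_t$ whose tropicalization is generic. Then every genus $g$ stable map satisfying them tropicalizes to a cactus. For each connected tropical solution $\Gamma$:
\begin{enumerate}[label=(\roman*)]
\item the number of such stable maps tropicalizing to $\Gamma$ is $\eps_A(C,\delta_\Gamma)\,\Lambda_\Gamma\prod_Vm_V\prod_xm_x^2$;
\item the number of those with smooth domain is $\Lambda_\Gamma\,m^q_\Gamma(\eps_A)|_{q=1}$. For $g\geqslant2$, these are the normalizations of the integral solutions.
\end{enumerate}
\end{theo}

If $\Gamma$ has no crossing and $C/\delta_\Gamma\in\NS(A_t)$, this is the formula of \cite{B2}. If all the pieces of $\Gamma_X$ have gcd $1$, the sum over $Y$ factors and gives the formula of the introduction.

\subsection{Statement of the results}

\begin{theo}\label{thm:inv}
For every $\TT A$, the counts $BG^{FLS}_{g,C,k}$ and $BG^{FLS}_{g,C}(\eps)$ do not depend on the generic constraints. The count $BG^{FLS}_{g,C,k}$ is the same for all tori on which $C$ is ample. The same holds for the point problem.
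\end{theo}

Put $E_s(y)=\sum_{k,b\geqslant1}k\,[sb]^2y^{kb}$. We write $\operatorname{Mob}$ for the M\"obius function.

\begin{theo}\label{thm:values}
Let $d=d(C)$.
\begin{enumerate}[label=(\roman*)]
\item $BG^{FLS}_{g,C,k}=\frac d{g(g-1)}BG_{g,C,k}$ and $BG^{FLS}_{g,C}(\eps)=\frac d{g(g-1)}BG_{g,C}(\eps)$.
\item $\displaystyle BG_{g,C,k}=g\sum_{k|l,\ lj|C}\operatorname{Mob}(l/k)\,j^{2g-2}\operatorname{Coeff}_{y^{d/(lj)^2}}E_{l^2j}(y)^{g-1}$.
\item $BG_{g,C}(\eps)=\mathsf TF(g,C)$, where $F(g',C')=\sum_k\eps(C',k)BG_{g',C',k}$ and the classes in \eqref{eq:T} are taken in $\NS(\TT A)$.
\end{enumerate}
\end{theo}

In the next statement, \eqref{eq:mcf} defines $\mathsf n(g,\beta)$ for all $g\geqslant1$ and all nonzero effective classes.

\begin{theo}\label{thm:all}
For every complex abelian surface $A$, every ample $L$ of class $\beta$ and every $g\geqslant2$, one has $N^{\mathrm{int}}_g(A,L)=\frac d{g(g-1)}\mathsf T\mathsf n(g,\beta)$.
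\end{theo}

\begin{coro}\label{cor:range}
Suppose that $\NS(A)=\ZZ\beta_0$ and $\beta=m\beta_0$ with $m\geqslant1$. Then $N^{\mathrm{int}}_g(A,L)\leqslant\cN^{FLS}_{g,\beta}$. The inequality is strict if and only if
$$m\geqslant2\qquad\text{and}\qquad4\leqslant g\leqslant2+(m^2-2m+2)\,d(\beta_0).$$
\end{coro}

In this case Cayley's formula gives $\tau(m_1\beta_0,\dots,m_r\beta_0)=(\beta_0^2)^{r-1}m^{r-2}\prod m_i$.

\section{Proof of the results}

\subsection{Multiplicity formula}

Let $\Gamma$ be a connected solution and let $Y\subset X$. Regard the marked points as bivalent vertices. Let $\mathsf V$ and $\mathsf E$ be the sets of vertices and edges. We write an oriented edge as a pair $(f,f')$ of half-edges, with outgoing slopes $u_f=-u_{f'}$. We define
$$\Phi:N^{\mathsf V}\oplus\ZZ^{\mathsf E}\oplus\ZZ^{X\setminus Y}\longrightarrow N^{\mathsf E}\oplus N^n\oplus\Lambda^*$$
as follows. Let $(\xi_V,l_e,\eta_x)$ be in the domain, and put $\eta_x=0$ for $x\in Y$. A half-edge $f$ at $V$ receives the vector $\xi_f=\xi_V$, with one exception. At a crossing $x$, the half-edges of slopes $-u$ and $-u'$ receive $\xi_x-\eta_xu'$ and $\xi_x-\eta_xu$ respectively. The components of $\Phi$ are:
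\begin{itemize}[label=$\circ$]
\item the vector $\xi_f+l_eu_f-\xi_{f'}$, for each edge $e=(f,f')$;
\item the vector $\xi_V$, for each marked vertex;
\item for $j=1,2$, the signed sum of the $u_f\wedge\xi_f$ over the edges $(f,f')$ met by the path $\lambda_j$.
\end{itemize}
For a piece $P$ of $\Gamma_Y$, let $\cM_P$ be the primitive linear form $\sum_{e\subset P}(u_e/\delta_P)\wedge n_e$ on the target, where $n_e$ is the component in $N^{\mathsf E}$ indexed by $e$.

\begin{lem}\label{lem:det}
The map $\Phi$ is injective, and the $\cM_P$ form a basis of the integral linear forms vanishing on its image. The torsion subgroup of its cokernel has order
$$\Delta_Y=\Lambda_\Gamma\prod_P\delta_P\prod_Vm_V\prod_{x\in Y}m_x\prod_{x\notin Y}m_x^2.$$
\end{lem}

\begin{proof}
For a vertex $V$ of $\Gamma_Y$, let $Z_V$ be the lattice of integer vectors $(\mu_f)_{f\ni V}$ of sum zero. Consider
$$\Phi':\bigoplus_VZ_V\longrightarrow\ZZ^{\mathsf E}\oplus\ZZ^n\oplus\Lambda^*.$$
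Its components are the $\mu_f+\mu_{f'}$, the moments at the marked vertices, and the two signed sums. The component in $\ZZ^{\mathsf E}$ has kernel $H_1(\Gamma_Y,\ZZ)=H_1(\Gamma,\ZZ)$. Its image consists of the vectors of sum zero on each piece. On this kernel the other components give $K_\Gamma$. So $\Phi'$ is injective, its cokernel has one free generator for each piece, and its torsion has order $\Lambda_\Gamma$.

Taking moments, that is $\mu_f=u_f\wedge\xi_f$ on the domain and $u\wedge-$ on each factor $N$ of the target, defines a morphism of two-term complexes $\Phi\to\Phi'$. Its cone has a filtration with the following graded parts.
\begin{itemize}[label=-]
\item The factor $\Lambda^*$ and each marked vertex give acyclic complexes.
\item An edge gives $\ZZ\xrightarrow{u_e}N\xrightarrow{u_e\wedge-}\ZZ$. Its homology groups in the last two degrees are finite of the same order.
\item A trivalent vertex gives an injection $N\to\ZZ^2$ of index $m_V$. A crossing in $Y$ gives one of index $m_x$.
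\item A crossing outside $Y$ gives, in suitable bases, $(\xi,\eta)\mapsto(u\wedge\xi,\,u'\wedge\xi,\,m_x\eta)$. This has index $m_x^2$.
\end{itemize}
Hence $\Phi$ is injective. The induced map $\psi:\operatorname{coker}\Phi\to\operatorname{coker}\Phi'$ has finite kernel and cokernel, and
$$|\ker\psi|/|\operatorname{coker}\psi|=\prod_Vm_V\prod_{x\in Y}m_x\prod_{x\notin Y}m_x^2.$$
The sum over the edges of $P$ pulls back to $\delta_P\cM_P$. This proves the claim on linear forms, and shows that $\psi$ has determinant $\prod\delta_P$ on the free quotients. The ratio above therefore also equals $|\operatorname{Tors}\operatorname{coker}\Phi|/(\Lambda_\Gamma\prod\delta_P)$.
\end{proof}

\subsection{Proof of the correspondence theorem}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
\emph{Step 1: limit curves.} The marked domain of a solution is a stable curve. Let $\cC_0$ be its limit at $t=0$. By Proposition \ref{prop:shape}, the tropicalization $\Gamma$ is a cactus of genus $g$. So all components of $\cC_0$ are rational, and the contracted edges form a forest. By stability, each trivalent or marked vertex corresponds to a sphere with three special points. Each crossing corresponds either to a sphere with four nodes, or to two spheres joined by a node of slope zero, which separates $\pm u$ from $\pm u'$.

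We use the following model maps to $N_{\CC^*}$.
\begin{itemize}[label=-]
\item For a trivalent vertex, $z\mapsto z^{u_1}(1-z)^{u_2}$. The local coordinates at the nodes are $z$, $1-z$ and $1/z$.
\item For a marked vertex, $z\mapsto z^u$, with marked point $z=1$ and local coordinates $z^{\pm1}$.
\item For a crossing, $(a,b)\mapsto a^ub^{u'}$ on the curve
$$1-a-b+\chi ab=0,\qquad\chi\in\CC^*,$$
with local coordinates $a^{\pm1}$ and $b^{\pm1}$.
\end{itemize}
The parameter $\chi$ is the cross-ratio of the four ends. For $\chi=1$ the curve is $(1-a)(1-b)=0$, which is the case of two spheres.

Near the end $f$, with local coordinate $z_f$, each model is $\kappa_fz_f^{u_f}(1+O(z_f))$. At the third end of a trivalent vertex, $\kappa_f=(-1)^{u_2}$. At the ends of slopes $-u$ and $-u'$ of a crossing, $\kappa_f$ is $\chi^{-u'}$ and $\chi^{-u}$. In all other cases $\kappa_f=1$.

\medskip
\emph{Step 2: equations.} Fix $\Gamma$ and $Y\subset X$. We count the solutions that tropicalize to $\Gamma$ and whose domain has a node at each crossing of $Y$, and possibly other nodes.

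Glue the model curves by $z_fz_{f'}=t_e$. The $t_e$ and $\chi_x$ are local coordinates on $\overline{\cM}_{g,n}$, and the condition on nodes is $\chi_x=1$ for $x\in Y$. The vanishing cycles of the edges span a Lagrangian subspace, with relations given by the vertices. So there is a unique $N_\CC$-valued section $\omega$ of the dualizing sheaf with period $u_e$ on the vanishing cycle of $e$. It depends holomorphically on the parameters.

On the part of the curve attached to $V$, the map $\exp(2i\pi\int\omega)$ is single-valued. It is determined up to a constant $\phi_V\in N_{\CC^*}$, which we normalize by the value at a fixed point. The map is then $\phi_V$ times the model when all the $t_e$ vanish. Every solution is of this form.

After a base change, all lengths and positions in $\Gamma$ are integral. Lift the vertices to points $p_V\in N$, so that $p_V+\ell_eu_e=p_{V'}+S\lambda_e$ for an edge from $V$ to $V'$. Then $C_P=\sum_{e\subset P}u_e\otimes\lambda_e$. The local maps glue to a map to $A_t$ with tropicalization $\Gamma$ exactly when, for every edge,
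$$\phi_V\,\kappa_f\,t_e^{u_f}=\phi_{V'}\,\kappa_{f'}\,\alpha_t(\lambda_e)\,t^{S\lambda_e}\,G_e.$$
Here $G_e$ is holomorphic, and equal to $1$ when all the smoothing parameters vanish. Up to a factor of the same kind, the moment of the vanishing cycle of $e$ is $u_f\wedge(\phi_V\kappa_f)$.

Write $\phi_V=\varphi_Vt^{p_V}$ and $t_e=\zeta_et^{\ell_e}$. By Section \ref{sec:ls}, the gluing, point and linear system conditions together take the form
\begin{equation}\label{eq:sys}
\Phi_{\CC^*}(\varphi,\zeta,\chi)=B\cdot G(\varphi,\zeta,\chi,t).
\end{equation}
Here $B$ is constant, $G$ is holomorphic, and $G=1$ at $t=0$. Along any solution, $(\varphi,\zeta,\chi)$ converges to a root of $\Phi_{\CC^*}=B$.

\medskip
\emph{Step 3: the equations at $t=0$.} By Lemma \ref{lem:det}, there are $\Delta_Y$ roots if $\cM_P(B)=1$ for every piece, and none otherwise. We have
$$\cM_P(B)=(-1)^{\sum_{V\in P}m_V/\delta_P}\,\varsigma_0(C_P/\delta_P).$$
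For a simple curve, this is the condition of \cite{Ni}.

As in \cite{B1}, the sign is trivial. It is enough to check this for $\delta_P=1$. By Pick's formula, $m_V$ has the parity of the sum of the lattice lengths of the three slopes at $V$. In the sum over $V$, each straight segment between trivalent vertices is counted twice.

Suppose that a solution exists. Each piece then corresponds to a complete curve in $A_t$, so $\varsigma_t(C_P)=1$. Hence $\varsigma_t(C_P/\delta_P)$ is a root of unity independent of $t$, and it equals $1$ by the above. Thus $C_P/\delta_P\in\NS(A_t)$ for every piece.

\medskip
\emph{Step 4: lifting the roots.} Suppose conversely that $C_P/\delta_P\in\NS(A_t)$ for every piece. In each piece, choose an edge $e_P$ and a vector $v_P$ with $u_{e_P}\wedge v_P=1$. Multiply the equation of $e_P$ in \eqref{eq:sys} by $\exp(2i\pi\theta_Pv_P)$, where $\theta_P$ is a new unknown. By Lemma \ref{lem:det}, the enlarged system has invertible Jacobian at each root, with $\theta=0$ and $t=0$. So each root extends to a unique solution of the enlarged system, and $\theta_P\to0$.

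Let $\cC_P$ be the subcurve corresponding to $P$. The period of $\omega$ on a loop in $\cC_P$ is an element of the period lattice of $A_t$, plus $\pm\theta_Pv_P$ times the intersection number of the loop with the vanishing cycle of $e_P$. The lattice parts define a homomorphism $H_1(\cC_P,\ZZ)\to H_1(A_t,\ZZ)$. It sends the intersection bivector of $\cC_P$ to a lift $\beta_P$ of $C_P$.

Riemann's first bilinear relation for the two components of $\omega$ now reads $\int_{\beta_P}\Omega\pm\theta_P=0$. The integral is an integer, since $\varsigma_t(C_P)=1$. As $\theta_P$ is small, it vanishes. Hence \eqref{eq:sys} has exactly $\Delta_Y$ solutions. They give distinct stable maps, because $\Gamma$ has no automorphism.

\medskip
\emph{Step 5: conclusion.} The number of solutions with a node at each crossing of $Y$ is therefore
$$\Lambda_\Gamma\prod_Vm_V\prod_{x\in Y}m_x\prod_{x\notin Y}m_x^2\prod_P\eps_A(C_P,\delta_P).$$
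Taking $Y=\emptyset$ gives (i). Only a node of slope zero can persist for $t\neq0$, so inclusion-exclusion over $Y$ gives the count in (ii).

Finally, let $g\geqslant2$ and suppose that a solution with smooth domain has degree $k>1$ onto its image. The normalization of the image has genus less than $g$. Its tropicalization, with slopes multiplied by $k$, satisfies the constraints. This contradicts Proposition \ref{prop:shape}.
\end{proof}

\subsection{Independence of the choice of the constraints}

\begin{prop}\label{prop:forest}
Consider the solutions $\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_r$ whose numbered connected components have prescribed genera, classes and lattices $N_{\Gamma_i}$. The sum of $\Lambda_\Gamma m^q_\Gamma/|\operatorname{Aut}\Gamma|$ over these solutions does not depend on the generic constraints.
\end{prop}

\begin{proof}
Join two generic choices by a piecewise linear path that is generic except at finitely many times, and that avoids the polyhedra of codimension at least $2$. Let $\Gamma$ be a limit of solutions at an exceptional time, with the edges of length zero contracted. The slopes at each of its vertices have rank $2$. We compare the solutions that converge to $\Gamma$ from the two sides.

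No cycle has been contracted. Indeed, such a cycle is homologous to zero in $\TT A$, so it contains a vertex and, by Proposition \ref{prop:shape}, a marked point. The limit would have genus less than $g$ and a marked point at a vertex. Then $g+1$ coordinates of the constraints would depend on at most $g-1$ parameters, which is excluded.

So the nearby solutions are obtained by replacing vertices of $\Gamma$ by small trees. This preserves the homology, the prescribed data and the automorphisms. There are two cases.

\begin{itemize}[label=$\circ$]
\item \emph{No marked point is at a vertex.} All nearby solutions have the same map $K_\Gamma$, hence the same $\Lambda_\Gamma$. The constraints prescribe the change $\mu\in H_1(\Gamma,\RR)$ of the moments. A nearby solution thus consists of an independent choice, for each vertex $V$, of a rational plane curve whose ends have the slopes at $V$ and the moments given by $\mu$.

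These moments need not be generic in the sense of Theorem \ref{thm:planar}. However, the plane curves glue to solutions of a generic problem, so by Proposition \ref{prop:shape} they have only trivalent vertices and crossings.

Perturb the moments at $V$ generically. In a tree, the moments of the ends determine those of all edges. The moments at a crossing $x$ become $(\nu,-\nu+\eta,\nu',-\nu'-\eta)$ with $\eta\neq0$. Exactly one of the two resolutions of $x$ without a contracted edge realizes them, according to the sign of $\eta$. It has two vertices of multiplicity $m_x$. So each plane curve has a unique perturbation, which has the same refined multiplicity. Conversely, each perturbed curve converges to one of the original ones.

The total on either side is therefore $\Lambda_\Gamma/|\operatorname{Aut}\Gamma|$ times the product, over the vertices, of the invariants of Theorem \ref{thm:planar}.

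\item \emph{A marked point is at a vertex $V$.} Since the codimension is at most $1$, there is only one such point, and every cycle is the $\mu$ of a deformation. By the proof of Proposition \ref{prop:shape}, $\Gamma$ is a union of cacti. Its crossings stay unresolved in nearby solutions, because every cycle has $\eta=0$ at a crossing. So $m^q_\Gamma$ does not change, and we are at the kind of wall found in \cite{B2}.

Let $c\in H_1(\Gamma,\ZZ)$ be the vector of signed maximal minors of the $g-1$ rows of $K_\Gamma$ that do not involve this marked point. Placing the point on the half-edge $f$ at $V$ gives $\Lambda_\Gamma=|c_f|$. We may assume that some $c_f$ is nonzero. Under the other constraints, $V$ then moves along a line directed by a vector $\xi$ with $c_f=u_f\wedge\xi$. The half-edge $f$ gives a solution exactly when the point lies on the side of this line into which $u_f$ points. The two sides give the same total because $\sum_fc_f=0$.\qedhere
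\end{itemize}
\end{proof}

The case $r=1$ gives the invariance of $BG^{FLS}_{g,C,k}$ and $BG_{g,C,k}$.

For the counts involving $\eps$, note that a pair $(\Gamma,Y)$ amounts to a solution with components $\Gamma_1,\dots,\Gamma_r$, together with a tree of intersection points between them. By Remark \ref{rem:glue}, the sum of $\prod_{x\in Y}m_x$ over these trees is $\tau(C_1,\dots,C_r)$. Hence
\begin{equation}\label{eq:forest}
BG^{FLS}_{g,C}(\eps)=\sum_{r\geqslant1}\frac{(-1)^{r-1}}{r!}\sum_{\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_r}\tau(C_1,\dots,C_r)\,\frac{\Lambda_\Gamma m^q_\Gamma}{|\operatorname{Aut}\Gamma|}\prod_i\eps(C_i,\delta_{\Gamma_i}).
\end{equation}
This is invariant by Proposition \ref{prop:forest}. The same formula holds for the point problem. There, a component of genus $g_i$ contains exactly $g_i$ points, and the components are chosen independently. This proves Theorem \ref{thm:values}(iii).

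\subsection{Independence of the choice of the surface}

\begin{proof}[End of the proof of Theorem \ref{thm:inv}]
The matrices $S$ for which $C$ is ample form a convex cone. Fix any $S_*$ in it, and generic constraints for $S_*$. As $S$ and the constraints tend to these values, the connected solutions accumulate only at solutions for $S_*$. These are cacti of genus $g$.

Let $\Gamma$ be one of them, and take $Y=\emptyset$. A small real vector $(\xi,l,\eta)$ in the domain of $\Phi$ moves the vertices and changes the lengths. It also replaces each crossing with $\eta_x\neq0$ by its resolution into two vertices of multiplicity $m_x$. The result is a solution for $S$ exactly when $\Phi_\RR(\xi,l,\eta)=B$. Here $B$ has edge components $(S-S_*)\lambda_e$, and its other components are given by the constraints.

We have $\cM_\Gamma(B)=0$, because $Q_C$ is symmetric for both $S$ and $S_*$. By Lemma \ref{lem:det}, there is exactly one solution near $\Gamma$. It has the same $\delta_\Gamma$, $\Lambda_\Gamma$ and $m^q_\Gamma$. So the count is locally constant in $S$.
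\end{proof}

\subsection{From points to linear systems}\label{sec:average}

The following is a tropical version of \cite[Proposition 2]{BOPY}.

\begin{proof}[Proof of Theorem \ref{thm:values}(i)]
By \eqref{eq:forest}, it suffices to treat the sums of Proposition \ref{prop:forest}. These are constant almost everywhere, so they equal their averages over the constraints.

Consider the cell of unmarked curves of a given combinatorial type. The moments give it affine coordinates in $H_1(\Gamma,\RR)$, and a measure $d\mu$ normalized by $H_1(\Gamma,\ZZ)$. Put the marked points on edges $e_1,\dots,e_n$, at positions $s_i\in[0,\ell_{e_i}]$. The area element of the $i$-th point is $ds_i\,d\mu_{e_i}$. So the map to the space of constraints has Jacobian $|\det K_\Gamma|=\Lambda_\Gamma$. The cell thus contributes
$$\frac{m^q_\Gamma}{|\operatorname{Aut}\Gamma|}\int\sum_{e_1,\dots,e_n}\ell_{e_1}\cdots\ell_{e_n}(\det K_\Gamma)^2\,d\mu$$
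to the integral of the count.

Let $Q$ be the matrix of the form $\sum\ell_ec_e^2$ on $H_1(\Gamma,\ZZ)$, and $H$ the matrix of $h_*$. Apply the Cauchy--Binet formula to $\det(Q+zH^{\intercal}H)$, and take the coefficients of $z^0$ and $z^2$. We find that the integrand is $g!\det Q$ for the point problem, and $(g-2)!\det Q\det(HQ^{-1}H^{\intercal})$ for the linear system problem.

Let $U:M\to H_1(\Gamma,\ZZ)$ send $m$ to $\sum m(u_e)e$. Then $SH=U^{\intercal}Q$, and $HU$ is the matrix of $C$. Hence $HQ^{-1}H^{\intercal}=S^{-1}(HU)^{\intercal}$ has determinant $d/\det S$. The two spaces of constraints have volumes $(\det S)^g$ and $(\det S)^{g-1}$. The ratio of the averages is therefore $d/(g(g-1))$.
\end{proof}

\subsection{Computation of the refined counts}

\begin{proof}[Proof of Theorem \ref{thm:values}(ii)]
Let $B_{g,C}(q)=(q^{1/2}-q^{-1/2})^{2g-2}\sum_kBG_{g,C,k}$. We show that
\begin{equation}\label{eq:B}
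B_{g,C}(q)=g\sum_{j|C}j^{2g-2}\operatorname{Coeff}_{y^{d/j^2}}\Big(\sum_{k,b\geqslant1}k\,(q^{jb/2}-q^{-jb/2})^2y^{kb}\Big)^{g-1}.
\end{equation}
The curves whose gcd is divisible by $l$ contribute $B_{g,C/l}(q^{l^2})$. So (ii) follows from \eqref{eq:B} by M\"obius inversion.

If $d=0$, all slopes are parallel, so the solutions are circles and $g=1$. There is one for each divisor $j$ of $C$, winding $j$ times around its image. This agrees with \eqref{eq:B}.

Now let $d>0$. We use the stretched tori and the twist $a$ of \cite{B3}. Take $N=\ZZ^2$ and
$$C=(d_1,0)\otimes\lambda_1+(a,d_2)\otimes\lambda_2,\qquad S\lambda_1=(R,-a/d_1),\qquad S\lambda_2=(0,1),$$
with $R$ large. This torus is not generic, which Theorem \ref{thm:inv} allows. Choose generic points whose horizontal coordinates are far apart in $\RR/R\ZZ$.

\medskip
\emph{Shape of the solutions.} A solution covers $\RR/R\ZZ$ with degree $d_1$, so the horizontal components of its slopes are at most $d_1$ in absolute value. Since $Q_C=\operatorname{diag}(d_1R,d_2)$, the non-horizontal edges have total length at most $d_2$. Call \emph{pearls} the connected components of their union. Each pearl contains at most one marked point.

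The vertical components of the slopes form a nowhere vanishing cycle on a pearl, and $\Gamma\setminus\cP$ is a tree. So each pearl $p$ is a circle with exactly one marked point. It has a constant vertical slope $b_p>0$ and winds $k_p$ times, with $\sum k_pb_p=d_2$. Every vertex lies on a pearl.

Contracting the pearls gives a \emph{diagram}. It is a graph with $g-1$ edges of weights $w_e$, which covers the horizontal circle with degree $d_1$. It is decorated by the marked points and by the pairs $(k_p,b_p)$. Its unmarked edges form a spanning tree $T$. The set of diagrams does not depend on $a$.

\medskip
\emph{Solutions with a given diagram.} Parametrize each pearl by $\RR/\ZZ$, starting at its marked point. Let $\eta_f\in\RR/\ZZ$ be the position of the horizontal half-edge $f$. The conditions on the $\eta_f$ are as follows.
\begin{itemize}[label=-]
\item For each of the two halves $f$ of a marked edge, the height of the marked point prescribes $k_p\eta_f$.
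\item For an edge $(f,f')$ of $T$, the difference $k_p\eta_f-k_{p'}\eta_{f'}$ is prescribed.
\item The pearl $p$ closes up with integral slopes if and only if $\sum_{f\ni p}\pm w_f\eta_f=0$. It is then determined.
\end{itemize}
Each solution of these equations gives a curve through $\cP$, and its class is $C$ by the symmetry of $Q_C$. It is a cactus by Proposition \ref{prop:shape}, with a crossing wherever two half-edges share a position. Crossings or not, it contributes
$$\prod_p\prod_{f\ni p}(q^{w_fb_p/2}-q^{-w_fb_p/2}).$$

There are $2g-2$ unknowns and $2g-1$ equations. The left sides satisfy one relation, with coefficients $\pm w_e$ for the first two kinds of equations and $k_p$ for the third. The same combination of the right sides is $\pm a$: the heights of the points cancel by balancing, and the shift $-a/d_1$ occurs with total weight $d_1$.

Delete the equation of a pearl $p_0$ and prune $T$ towards $p_0$. The resulting minor is, up to sign, $k_{p_0}D$, where
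$$D=\prod_pk_p^{\operatorname{val}(p)-1}\prod_{e\in T}w_e .$$
The maximal minors are proportional to the coefficients of the relation. Let $\rho$ be the gcd of all the $w_e$ and $k_p$. It follows that there are $\rho D$ solutions if $\rho$ divides $a$, and none otherwise.

\medskip
\emph{Summation.} Divide all the $w_e$ and $k_p$ by $j$. This identifies the diagrams with $\rho=j$ and the diagrams with $\rho=1$ for $(d_1/j,d_2/j)$. The number $\rho D$ is homogeneous of degree $2g-2$. The diagrams with $\rho=1$ are exactly those that contribute for $a=1$, when the class is primitive. Hence
$$B_{g,C}(q)=\sum_{j|C}j^{2g-2}B_{g,C_j}(q^j),$$
where $C_j$ is a primitive class of determinant $d/j^2$.

By a change of bases and Theorem \ref{thm:inv}, a primitive class can be computed with $d_1=1$. The diagram is then a cycle of $g-1$ pearls with all weights equal to $1$. There are $g$ choices for the point that lies on a horizontal edge. Each pearl contributes $k_p(q^{b_p/2}-q^{-b_p/2})^2$. This proves \eqref{eq:B}.
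\end{proof}

At $q=1$ we have $E_s=s^2\sum a\sigma_1(a)y^a$. The summand in (ii) is then $\operatorname{Mob}(l/k)$ times a function of $lj$, so only $lj=k$ survives. Therefore
\begin{equation}\label{eq:q1}
\sum_kk\,BG_{g,C,k}|_{q=1}=\mathsf n(g,C).
\end{equation}

\subsection{Arbitrary abelian surfaces}

\begin{lem}\label{lem:trees}
Let $\beta$ be a nonzero effective class on an abelian surface $A$, and choose $g\geqslant1$ general points. Every genus $g$ stable map of class $\beta$ through them is unramified, and its domain is a tree of smooth curves. A component of genus $g_i$ has $g_i\geqslant1$, carries $g_i$ of the points, and is mapped birationally if $g_i\geqslant2$. There are $\mathsf n(g,\beta)$ such maps.
\end{lem}

\begin{proof}
Consider a family of integral curves of geometric genus $g'$ in $A$; necessarily $g'\geqslant1$. By the Arbarello--Cornalba lemma \cite[\S2]{DS}, its dimension is at most $h^0(K-Z)$. Here $K$ is the canonical divisor and $Z$ the ramification divisor on the normalization of a general member. So the dimension is at most $g'$, and equality forces $Z=0$.

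Let $D_i$ be the components of the image, of geometric genera $g_i$. Then $\sum g_i\leqslant g$, and $D_i$ contains at most $g_i$ of the points. So equality holds throughout. The domain is thus a tree, with one smooth component of genus $g_i$ over each $D_i$. This component is unramified over $A$, and birational to $D_i$ if $g_i\geqslant2$. All other components are rational and contracted.

The marked points are smooth points of the $D_i$. The curves $D_i$ can be translated independently, together with their points. So they meet transversally, away from singular and marked points, and no three of them meet. Stability now excludes contracted components.

If $d(\beta)=0$, the image is an elliptic curve, so $g=1$. The maps are the pointed isogenies whose degree is the divisibility of $\beta$, and there are $\sum_{k|\beta}k=\mathsf n(1,\beta)$ of them.

Let $\beta$ be ample. The normal sheaf of an unramified map from $\cC$ is $\omega_\cC$, so the deformations of the map in $A$ have a tangent space of dimension $g$. Over the four-dimensional deformation space of the torus, they have dimension at least $\chi(\omega_\cC)+4=g+3$. They lie over the smooth three-dimensional locus where $\beta$ stays algebraic. So the space of maps is smooth over this locus at every solution.

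By generic smoothness on the given surface, the evaluation map is \'etale at all solutions. It is also proper. Hence the number of solutions depends only on the type of $\beta$. We compute it in a Mumford family with $\alpha_t=1$, where $\NS(A_t)=\NS(\TT A)$, using points with general leading coefficients. By Theorem \ref{thm:corr}(i) and \eqref{eq:q1}, it is $\mathsf n(g,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Consider a map as in Lemma \ref{lem:trees}, together with $r-1$ of its nodes. This amounts to a partition of the points into $r$ sets, a solution for each set, and a tree of intersection points between these solutions. There are $\tau(\beta_1,\dots,\beta_r)$ such trees. By inclusion-exclusion, $\mathsf T\mathsf n(g,\beta)$ is the number of integral genus $g$ curves of class $\beta$ through $g$ general points.

Let $W\subset|L|$ be the $(g-2)$-dimensional part of the closure of the locus of integral genus $g$ curves. Its degree is $N^{\mathrm{int}}_g(A,L)$. Translation maps $W\times A$ onto the corresponding family in the class $\beta$, with degree $d^2$. On $W\times A$, passing through a point is a divisor numerically equivalent to the sum of the hyperplane class and $\beta$. Taking the $g$-th power gives
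\[d^2\,\mathsf T\mathsf n(g,\beta)=\binom g2\,2d\,\deg W.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
The difference of the two numbers is a positive multiple of the number of reducible maps in Lemma \ref{lem:trees}. The components of such a map have classes $m_i\beta_0$ and genera $2\leqslant g_i\leqslant1+m_i^2d(\beta_0)$. Among the decompositions of $m$ into at least two parts, the sum of these upper bounds is largest for $m=1+(m-1)$. This gives the stated range.

Conversely, every genus between $2$ and the arithmetic genus occurs in each ample class on a very general polarized surface \cite{KL}. By Theorem \ref{thm:all}, the counts on $A$ are the same as on such a surface. So reducible maps with components in the classes $\beta_0$ and $(m-1)\beta_0$ exist throughout the range.
\end{proof}

\section{Examples}

\begin{expl}
Let $\NS(A)=\ZZ\Theta$ with $\Theta$ principal, and take $L=2\Theta$ and $g=4$. We have $\mathsf n(4,2\Theta)=72$ and $\mathsf n(2,\Theta)=2$. So
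$$\cN^{FLS}_{4,2\Theta}=24,\qquad N_4^{\mathrm{int}}(A,2\Theta)=\tfrac13(72-24)=16.$$
This agrees with the geometry of the Kummer quartic. A general pencil of planes contains $16$ planes through a node, which give integral curves. It also contains $4$ tangent planes, each of which gives two translates of $\Theta$ meeting twice.

For $A=E\times F$ and $L=2E+2F$, the terms $r=1,\dots,4$ of \eqref{eq:T} give $\frac13(72-72+72-24)=16$. The solutions are the preimages of the $(1,1)$-curves in $\mathbb P^1\times\mathbb P^1$ through the image of one of the $16$ points of $A[2]$.
\end{expl}

\begin{expl}\label{ex:24}
Let $\NS(\TT A)=\ZZ C_0$ with $d(C_0)=2$, and take $C=2C_0$ and $g=4$. We have $\mathsf n(4,C)=35712$ and $\mathsf n(2,C_0)=12$. On a complex surface of type $(2,4)$ and Picard rank one,
$$\cN^{FLS}_{4,C}=\tfrac23\cdot35712=23808,\qquad N^{\mathrm{int}}_4=\tfrac23\,(35712-3\cdot4\cdot12^2)=22656 .$$
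We compare these numbers with the count $N^{\mathrm{simple}}$ of simple curves, with the multiplicity of \cite{B2}. Here all solutions have gcd $1$, and a non-simple one consists of two genus $2$ curves of class $C_0$.

Take $N=\ZZ^2$, and let the image of $C_0:\Lambda^*\to N$ be $N'=\{(i,j):i\equiv j\bmod2\}$. Choose
$$Q_{C_0}=\begin{pmatrix}1+a&b\\b&1\end{pmatrix},$$
with $a,b>0$ small and generic. A genus $2$ curve of class $C_0$ is a theta graph whose slopes span $N$ or $N'$. The equality $Q_{C_0}=\sum\ell_eu_e\otimes u_e$ is then the Selling decomposition for this lattice, which is unique. So there are two such curves up to translation:
\begin{itemize}[label=-]
\item $\Theta$, with slopes $(1,0),(0,1),(1,1)$, lengths $1+a-b,\ 1-b,\ b$, and multiplicity $1$;
\item $\Theta'$, with slopes $(1,1),(1,-1),(2,0)$, lengths $\frac{1+b}2,\ \frac{1-b}2,\ \frac a4$, and multiplicity $4$.
\end{itemize}

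Through two generic points there pass four translates of $\Theta$ and two translates of $\Theta'$. By Proposition \ref{prop:forest} and Section \ref{sec:average}, the pairs of types $\Theta\Theta$, $\Theta\Theta'$ and $\Theta'\Theta'$ that solve the linear system problem have total weights $32$, $128$ and $128$.

For each pair, $\sum m_x=4$, the sum being over the intersection points. The sum $\sum m_x^2$ is $4$ for the first type, at least $4$ for the second, and $8$ for the third. Hence
$$N^{\mathrm{simple}}=23808-32\cdot4-128\cdot4-128\cdot8-Z=22144-Z.$$
Here $Z\geqslant0$ is an integer, namely the weighted sum of the $m_x^2-m_x$ over the pairs of type $\Theta\Theta'$.

Now average over the constraints. By Section \ref{sec:average}, the relative position of $\Theta$ and $\Theta'$ is uniformly distributed in $\TT A$. Two edges $e,e'$ with $m=|u_e\wedge u_{e'}|$ meet for a set of translations of area $m\ell_e\ell_{e'}$. So the average of $Z$ is
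$$\frac{128}{\det S}\sum_{e,e'}\ell_e\ell_{e'}(m^3-m^2)=256\,\frac{a+2b-2b^2}{1+a-b^2}.$$
For small $a$ and $b$, this lies strictly between $0$ and $1$. Thus $Z$ takes at least two values on generic constraints. On this generic torus, the count of simple curves depends on the constraints, and it never equals either of the two complex counts.
\end{expl}

\begin{thebibliography}{BOPY}

\bibitem[B1]{B1} T.~Blomme, \emph{Tropical curves in abelian surfaces I: enumeration of curves passing through points}, arXiv:2202.07250.

\bibitem[B2]{B2} T.~Blomme, \emph{Tropical curves in abelian surfaces II: enumeration of curves in linear systems}, arXiv:2202.09768.

\bibitem[B3]{B3} T.~Blomme, \emph{Tropical curves in abelian surfaces III: pearl diagrams and multiple cover formulas}, arXiv:2205.07684.

\bibitem[B4]{B4} T.~Blomme, \emph{A short proof of the multiple cover formula for point insertions}, arXiv:2501.01274.

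\bibitem[BC]{BC} T.~Blomme and F.~Carocci, \emph{Multiple cover formulas for abelian surfaces via correlated invariants}, arXiv:2512.08357.

\bibitem[BG]{BG} F.~Block and L.~G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. 152 (2016), 115--151.

\bibitem[BL]{BL} J.~Bryan and N.~C.~Leung, \emph{Generating functions for the number of curves on abelian surfaces}, Duke Math. J. 99 (1999), 311--328.

\bibitem[BOPY]{BOPY} J.~Bryan, G.~Oberdieck, R.~Pandharipande and Q.~Yin, \emph{Curve counting on abelian surfaces and threefolds}, Algebr. Geom. 5 (2018), 398--463.

\bibitem[DS]{DS} T.~Dedieu and E.~Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. 61 (2017), 175--212.

\bibitem[GS]{GS} L.~G\"ottsche and F.~Schroeter, \emph{Refined broccoli invariants}, J. Algebraic Geom. 28 (2019), 1--41.

\bibitem[IM]{IM} I.~Itenberg and G.~Mikhalkin, \emph{On Block--G\"ottsche multiplicities for planar tropical curves}, Int. Math. Res. Not. (2013), 5289--5320.

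\bibitem[JS]{JS} D.~Joyce and Y.~Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012).

\bibitem[KL]{KL} A.~L.~Knutsen and M.~Lelli-Chiesa, \emph{Genus two curves on abelian surfaces}, arXiv:1901.07603.

\bibitem[KP]{KP} S.~Kleiman and R.~Piene, \emph{Node polynomials for families: results and examples}, arXiv:math/0111299.

\bibitem[Mi]{Mi} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. 18 (2005), 313--377.

\bibitem[Ni]{Ni} T.~Nishinou, \emph{Realization of tropical curves in abelian surfaces}, preprint, 2020.

\bibitem[NS]{NS} T.~Nishinou and B.~Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. 135 (2006), 1--51.

\bibitem[Ob]{Ob} G.~Oberdieck, \emph{Gromov--Witten theory and Noether--Lefschetz theory for holomorphic-symplectic varieties}, Forum Math. Sigma 10 (2022).

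\bibitem[OP]{OP} G.~Oberdieck and R.~Pandharipande, \emph{The multiple cover formula for $K3$ and abelian surfaces}, arXiv:2605.30008.

\end{thebibliography}

\end{document}
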